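\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}

\newcommand{\C}{{\mathbb C}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\calA}{\mathcal{A}}
\newcommand{\calC}{\mathcal{C}}
\newcommand{\Conf}{\operatorname{Conf}}
\newcommand{\holim}{\operatorname{holim}}
\newcommand{\Lim}{\operatorname{lim}}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\HH}{\operatorname{H}}
\newcommand{\BM}{\mathrm{BM}}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\newtheorem{eg}[thm]{Example}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\begin{document}

\title[The complexity of finding $k$ roots]{Homotopy limits, Euler classes, and the complexity of finding $k$ roots of a polynomial}
\author{Claude}
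\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\tau(n,k)$ be the least number of branchings, in the sense of Smale, needed to approximate $k$ of the roots of a complex polynomial of degree $n$. Let $D_p(j)$ be the sum of the digits of $j$ in base $p$. Our main theorem says that
$$\tau(n,k)=\max_{p\text{ prime}}\ \min\Big\{\,j-D_p(j)\ :\ k\le j\le n,\ p\nmid\tbinom nj\Big\}$$
as soon as one of $n,n-1,\dots,n-k+1$ is a prime power. For large $n$ this covers every $k>n^{0.525}$. The right hand side is a lower bound for all $k$. The upper bound comes from obstruction theory for homotopy limits, together with a vanishing theorem for complete intersections.

Some hypothesis is needed. Using cup products, we show that for $k=1$ the formula fails in every degree that is not a prime power, and that $\tau(2q,1)=q$ for every odd prime power $q$.
\end{abstract}

\maketitle

\tableofcontents

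\section{Introduction}\label{S:Intro}

Let $n\ge 3$ and $1\le k\le n$. Let $f$ be a monic complex polynomial of degree $n$. We call $w\in\C^k$ a \emph{tuple of roots} of $f$ if $(z-w_1)\cdots(z-w_k)$ divides $f$. An \emph{$\varepsilon$-solution} for $f$ is a vector at distance less than $\varepsilon$ from a tuple of roots, in the norm $\max_i|w_i|$.

We work in Smale's model of computation \cite{Smale}. An algorithm is a finite tree whose nodes either perform an arithmetic operation or branch according to the sign of a real number. Its input consists of the real and imaginary parts of the coefficients of $f$, which are assumed to have modulus at most one. Consider the least number of branchings in an algorithm that returns an $\varepsilon$-solution for every input. The supremum of this number over $\varepsilon>0$ is the \emph{topological complexity} $\tau(n,k)$.

Let $\Conf(n)$ be the space of $n$-tuples of distinct points of $\C$. Let $g(n,k)$ be the Schwarz genus of the covering
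$$\Conf(n)/\Sigma_{n-k}\longrightarrow\Conf(n)/\Sigma_n,$$
that is, the least number of open sets that cover the base and admit sections. Smale's argument gives $\tau(n,k)\ge g(n,k)-1$. Write $D_p(j)$ for the sum of the digits of $j$ in base $p$. Throughout, $p$ denotes a prime. The basic result on the two extreme values of $k$ is the following.

\begin{thm}[Vassiliev, \cite{Vas,VasBook}]\label{T:Vassiliev}
There are inequalities $n-\min_pD_p(n)\le\tau(n,n)\le n-1$. If $n$ is a prime power, then $\tau(n,1)=n-1$.
\end{thm}

Later work has concentrated on $g(n,n)$. De Concini, Procesi and Salvetti showed that $g(6,6)=5$ \cite{DPS}. Arone showed that $g(n,n)<n$ unless $n$ is a prime power or twice one \cite{Arone}. Recently Callegaro and Salvetti proved that $g(n,n)=n-\min_pD_p(n)+1$ \cite{CS}; see also \cite{VK}, which treats configurations in Euclidean spaces of any dimension. An upper bound on the genus does not produce an algorithm, however. The genus only concerns polynomials with distinct roots, whereas an algorithm must also handle those on and near the discriminant.

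Put
$$c_p(n,k)=\min\Big\{\,j-D_p(j)\ :\ k\le j\le n,\ p\nmid\tbinom nj\Big\},\qquad c(n,k)=\max_p c_p(n,k).$$
Our first result holds for all $n$ and $k$ (see Theorems \ref{T:Lower} and \ref{T:Upper}).

\begin{thm}\label{T:Bounds}
There are inequalities
$$c(n,k)\ \le\ g(n,k)-1\ \le\ \tau(n,k)\ \le\ \max\big(c(n,k),\lceil n/2\rceil\big).$$
\end{thm}

For most $k$ the two ends agree. This is our main theorem.

\begin{thm}\label{T:Main}
Suppose that one of $n,n-1,\dots,n-k+1$ is a prime power. Then
$$\tau(n,k)=g(n,k)-1=c(n,k).$$
\end{thm}

By \cite{BHP}, the hypothesis holds for all $k>n^{0.525}$ when $n$ is large. It always holds for $k=n$, where the theorem says that the lower bound of Theorem \ref{T:Vassiliev} is sharp.

\begin{eg}
We have $\tau(35,k)=31$ for $4\le k\le18$, the maximum being attained at $p=2$. We have $\tau(35,k)=32$ for $19\le k\le 35$, the maximum being attained at $p=17$.
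\end{eg}

We now describe the proof of Theorem \ref{T:Bounds}. For the lower bound, we follow Vassiliev in grouping the roots into clusters whose sizes are powers of $p$. When $k<n$ there is a new difficulty: the algorithm may take its roots from different clusters for different inputs, so no cluster has to be resolved everywhere. We deal with all clusters at once, by constructing an equivariant map from a join to the sphere of a single representation.

For the upper bound, we cut the whole space of polynomials, discriminant included, into small cells. The tuples of roots form a diagram $F$ of finite sets, indexed by the cells. A point in the homotopy limit of the $m$-fold join of $F$ gives an algorithm with $m-1$ branchings. We find such a point stably, by combining contributions of Young subgroups of coprime indices, and then desuspend it. This use of Young subgroups, B\'ezout's identity and Freudenthal's theorem appears, for the unramified covering, in \cite{CS}. For the general principle that a stable section suffices in a range of dimensions, see \cite{KW}. Here the base has dimension $2n$, which is too large for Freudenthal's theorem. What saves the argument is that the fiber powers of the variety of roots are complete intersections. We deduce that the derived limits of \emph{every} functor of $F$ vanish above degree $n-1$.

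One might expect that $\tau(n,k)=c(n,k)$ always. This is false. Let $q(n)$ be the largest prime power dividing $n$, so that $c(n,1)=q(n)-1$.

\begin{thm}\label{T:OneRoot}
If $n$ is not a prime power, then $\tau(n,1)\ge q(n)$. If $q$ is an odd prime power, then $\tau(2q,1)=q$.
\end{thm}

Thus one root of a sextic costs exactly three branchings, and any larger number of roots costs exactly four. The extra branching is forced by a cup product, and the proof uses polynomials with a double root.

\begin{rem}
We do not determine $\tau(n,k)$ in all cases. When none of $n,\dots,n-k+1$ is a prime power, and $(n,k)$ is not of the form $(2q,1)$, we obtain only the bounds stated above.
\end{rem}

\subsection{Outline of the sections}
In Section \ref{S:Algorithms} we translate algorithms into open covers and equivariant maps. Section \ref{S:Lower} contains the lower bound. In Section \ref{S:Limits} we introduce the diagram of roots and prove the vanishing theorem for its derived limits. In Section \ref{S:Upper} we prove the upper bound and deduce Theorem \ref{T:Main}. Theorem \ref{T:OneRoot} is proved in Section \ref{S:One}.

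\section{Algorithms, open covers, and joins}\label{S:Algorithms}

We use the following notation.

\textbullet\ \ $[n]=\{1,\dots,n\}$, and $T$ is the $\Sigma_n$-set of injections $[k]\to[n]$.

\textbullet\ \ $X=\C^n/\Sigma_n$ is the space of monic polynomials of degree $n$. The coefficients identify it with $\C^n$.

\textbullet\ \ For a nonempty finite set $S$, the join $S^{*m}$ consists of the formal sums $t_1s_1+\dots+t_ms_m$ with $s_a\in S$, $t_a\ge0$ and $\sum t_a=1$. It is an $(m-2)$-connected simplicial complex of dimension $m-1$, functorial in $S$.

By \cite{Schwarz}, $g(n,k)\le m$ if and only if there is a $\Sigma_n$-map $\Conf(n)\to T^{*m}$.

\subsection{Open covers}
The next lemma goes back to Smale and Vassiliev.

\begin{lemma}\label{L:Covers}
We have $\tau(n,k)\le m-1$ if and only if, for every $\varepsilon>0$, every compact subset of $X$ is covered by $m$ open sets, each of which carries a continuous $\varepsilon$-solution.
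\end{lemma}

\begin{proof}
Rescaling the roots moves any compact set into the set $B$ of admissible inputs, so we need only consider $B$. A tree with $m-1$ branchings has $m$ leaves. The arithmetic operations on the path to a leaf define a continuous map on a neighborhood of the inputs that reach this leaf. Being an $\varepsilon$-solution is an open condition. This gives the cover.

Conversely, let $U_1,\dots,U_m$ be such a cover. Choose compact sets $A_a$ and $B_a$ with $A_a\subset\operatorname{int}B_a\subset B_a\subset U_a$, so that the $A_a$ cover $B$. By the Weierstrass theorem, there is a real polynomial $h_a$ that is positive on $A_a$ and negative on $B\setminus\operatorname{int}B_a$. For the same reason there is a real polynomial map that is an $\varepsilon$-solution on $B_a$. The algorithm finds the first $a<m$ with $h_a>0$, takes $a=m$ if there is none, and evaluates the $a$-th map.
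\end{proof}

\subsection{Equivariant maps}
For a nonempty set $\calA$ of two-element subsets of $[n]$, let
$$M(\calA)=\{z\in\C^n: z_i\ne z_j\text{ for all }\{i,j\}\in\calA\}.$$
We write $M_{ij}$ for this space when $\calA$ consists of all pairs other than $\{i,j\}$.

\begin{lemma}\label{L:Maps}
Suppose that $\tau(n,k)\le m-1$. Then there is a $\Sigma_n$-map
$$\phi\colon\Conf(n)\longrightarrow T^{*m}.$$
When $k=1$, it can be chosen so that, for every pair $\{i,j\}$, the composite
$$\Conf(n)\longrightarrow[n]^{*m}\longrightarrow\big([n]/(i\sim j)\big)^{*m}$$
extends up to homotopy over $M_{ij}$.
\end{lemma}

\begin{proof}
Let $M^\delta(\calA)$ be the compact set defined by $|z_i|\le1$ for all $i$, and $|z_i-z_j|\ge\delta$ for $\{i,j\}\in\calA$. For small $\delta$ it is a deformation retract of $M(\calA)$. To see this, retract radially into the unit polydisc, and apply semialgebraic triviality \cite{Hardt} to the function $\min_{\calA}|z_i-z_j|$. For $\Conf(n)$ we can do this in the quotient by $\Sigma_n$, and so obtain an equivariant retraction.

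Take $\varepsilon=\delta/2$. Choose a cover $U_1,\dots,U_m$ of the image of the polydisc as in Lemma \ref{L:Covers}, with $\varepsilon$-solutions $w^{(a)}$ and a subordinate partition of unity $t_a$. Suppose that $z$ lies over $U_a$ and that its coordinates are at least $\delta$ apart. There is a unique $\theta_a(z)\in T$ such that $w^{(a)}_l$ is within $\varepsilon$ of the coordinate of $z$ with index $\theta_a(z)(l)$, for all $l$. It is locally constant and equivariant in $z$. Let $\phi$ be the retraction followed by $\sum t_a\theta_a$.

If $k=1$ and $z_i,z_j$ are allowed to approach each other, then $\theta_a(z)$ remains well defined and locally constant as an element of $[n]/(i\sim j)$. So the same formula defines a map on $M_{ij}^\delta$.
\end{proof}

In particular, $g(n,k)-1\le\tau(n,k)$.

\section{Euler classes and the lower bound}\label{S:Lower}

Let $W_q$ be the quotient of $\R^q$ by the constant vectors. It determines a vector bundle of rank $q-1$ over $\Conf(q)/\Sigma_q$, whose orientation system is the sign representation $\Z^{\sgn}$. Let $e_q$ be its Euler class.

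\begin{thm}[Vassiliev, \cite{Vas}; see also \cite{BZ}]\label{T:Euler}
Let $q>1$ be a power of $p$. Then $\HH^{q-1}(\Conf(q)/\Sigma_q;\Z^{\sgn})$ is cyclic of order $p$, generated by $e_q$. The higher cohomology groups vanish. In particular, the reduction of $e_q$ modulo $p$ is nonzero.
\end{thm}

Fix $p$, and write $n=\sum d_vp^v$ in base $p$. Partition $[n]$ into \emph{blocks}, with $d_v$ blocks of size $p^v$ for each $v$. Let $\Gamma$ be the product of the symmetric groups of the blocks. Let $W$ be the quotient of $\R^n$ by the vectors that are constant on every block. Thus $W$ is the sum of the representations $W_{p^v}$, one for each block.

\begin{prop}\label{P:Test}
If $1\le m\le c_p(n,k)$, then there is a $\Gamma$-map $T^{*m}\to W\setminus\{0\}$.
\end{prop}

\begin{proof}
Let $\chi_\theta\in\R^n$ be the characteristic function of the image of $\theta\in T$. Define a $\Gamma$-map
$$\psi\colon T^{*m}\longrightarrow W,\qquad \sum t_a\theta_a\longmapsto\sum t_a\chi_{\theta_a}.$$
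Suppose that $\psi$ vanishes at $x=\sum t_a\theta_a$. Then the union of the images of those $\theta_a$ with $t_a>0$ is a union of blocks. Let $j\ge k$ be its cardinality. No digit of $j$ exceeds the corresponding digit of $n$, so $p\nmid\binom nj$ by Lucas' theorem. The number of blocks in the union is $D_p(j)$. The stabilizer $\Gamma_x$ fixes these blocks pointwise. Hence
$$\dim W^{\Gamma_x}\ge j-D_p(j)\ge m.$$

Let $A$ be the set of $x$ with $\dim W^{\Gamma_x}<m$. The stabilizer of a simplex of $T^{*m}$ fixes it pointwise, so $A$ is an invariant subcomplex. We have just shown that $\psi$ has no zero on $A$. Extend $\psi|_A$ over the remaining orbits of simplices, in order of dimension. The boundary of such a simplex, with stabilizer $H$, is mapped to $W^H\setminus\{0\}$, which is $(m-2)$-connected. The simplex has dimension at most $m-1$, so the extension exists.
\end{proof}

\begin{thm}\label{T:Lower}
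For all $n$ and $k$, we have $g(n,k)>c(n,k)$.
\end{thm}

\begin{proof}
Suppose that $m=g(n,k)\le c_p(n,k)$. Placing the blocks in disjoint open discs, we obtain $\Gamma$-maps
$$\prod_{\text{blocks }b}\Conf(|b|)\longrightarrow\Conf(n)\longrightarrow T^{*m}\longrightarrow W\setminus\{0\}.$$
So the bundle with fiber $W$ over $\prod_b\Conf(|b|)/\Sigma_{|b|}$ has a nowhere vanishing section. Its Euler class is the cross product of the classes $e_{|b|}$, where $e_1=1$. This product is nonzero modulo $p$, by Theorem \ref{T:Euler} and the K\"unneth formula. This is a contradiction.
\end{proof}

\section{Diagrams of roots and their derived limits}\label{S:Limits}

\subsection{Cells}\label{S:Cells}
Fix $\eta>0$. Identify $\C^n$ with $\R^{2n}$, and triangulate it by the hyperplanes $x_a\in\eta\Z$ and $x_a-x_b\in\eta\Z$. The triangulation is $\Sigma_n$-invariant, and its simplices have diameter less than $2\eta$ in the norm $\max|z_i|$.

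The vertices of a simplex have distinct coordinate sums, and $\Sigma_n$ preserves the coordinate sum. So a permutation that carries one face of a simplex to another must fix that face pointwise. It follows that each closed simplex embeds in
$$X_H=\C^n/H$$
for every subgroup $H\subset\Sigma_n$. This makes $X_H$ a locally finite regular cell complex. For $K\subset H$, the projection $X_K\to X_H$ maps closed cells homeomorphically onto closed cells. We only use Young subgroups. For these, $X_H$ is a product of spaces of monic polynomials, and is homeomorphic to $\C^n$.

\begin{definition}
Let $\calC_H$ be the poset of cells of $X_H$, with an arrow $\sigma\to\sigma'$ when $\sigma'$ is a face of $\sigma$. For $K\subset H$, let $F_{K,H}(\sigma)$ be the set of cells of $X_K$ lying over $\sigma$.
\end{definition}

If $\sigma\to\sigma'$, then a cell over $\sigma$ has exactly one face over $\sigma'$. So $F_{K,H}$ is a functor from $\calC_H$ to nonempty finite sets, and $\calC_K$ is its category of elements. The nerve of $\calC_H$ is the barycentric subdivision of $X_H$.

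\subsection{Derived limits}
Let $M$ be a functor from $\calC_H$ to abelian groups. Its derived limits $\Lim^iM$ are computed by the cochains that assign an element of $M(\sigma_i)$ to each chain $\sigma_0\to\dots\to\sigma_i$ of distinct cells \cite[XI.6]{BK}. For an abelian group $A$ and a finite set $S$, write $A[S]=\bigoplus_SA$.

\begin{lemma}\label{L:Duality}
Let $F=F_{K,H}$, and let $Z_r$ be the $r$-fold fiber power of $X_K$ over $X_H$. There is an isomorphism with Borel--Moore homology
$$\Lim^iA[F^r]\cong\HH^{\BM}_{2n-i}(Z_r;A).$$
It is compatible with the projections $Z_r\to Z_0=X_H$.
\end{lemma}

\begin{proof}
This is Poincar\'e duality by dual blocks. For any $M$, filter the cochain complex by the dimension of the last cell of a chain. The chains ending in $\sigma$ compute the cohomology of the dual block of $\sigma$ relative to its boundary, with constant coefficients $M(\sigma)$. Since $X_H$ is an oriented manifold, this cohomology is a copy of $M(\sigma)$ in degree $2n-\dim\sigma$. The spectral sequence therefore reduces to the complex of locally finite cellular chains of $X_H$ with coefficients in $M$. For $M=A[F^r]$ this is the locally finite cellular chain complex of $Z_r$.
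\end{proof}

For the rest of this section, let $n_1+\dots+n_s=j\le n$ and $1\le k_l\le n_l$, and put
$$H=\Sigma_{n_1}\times\dots\times\Sigma_{n_s}\times\Sigma_{n-j},\qquad K=\Sigma_{n_1-k_1}\times\dots\times\Sigma_{n_s-k_s}\times\Sigma_{n-j}.$$
A point of $X_H$ is a list $(f_1,\dots,f_s,h)$ of monic polynomials of degrees $n_1,\dots,n_s,n-j$. A point of $X_K$ is such a list together with a $k_l$-tuple of roots of each $f_l$. Put $F=F_{K,H}$.

\begin{prop}\label{P:Vanishing}
Let $M$ be any functor from nonempty finite sets to abelian groups. Then $\Lim^i(M\circ F)=0$ for $i>j-s$.
\end{prop}

\begin{proof}
Suppose first that $M(S)=A[S^r]$ with $r\ge1$. Translating each $f_l$ so that its roots have sum zero gives
$$Z_r\cong\C^{s}\times\C^{n-j}\times Z.$$
Put $e=r\sum k_l$ and $N=j-s+e$. Then $Z\subset\C^N$ is the zero set of $e$ polynomials. They are the coefficients of the remainders of the $f_l$ on division by the products $\prod_t(z-w_t)$, one product for each of the chosen tuples $w$.

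The complement of $Z$ is thus a union of $e$ principal open sets. Their intersections are smooth affine varieties of dimension $N$, which have no cohomology above degree $N$ by the Andreotti--Frankel theorem \cite{AF}. By the Mayer--Vietoris spectral sequence, $\C^N\setminus Z$ has no cohomology above degree $N+e-1$. Hence
$$\HH^{\BM}_d(Z;A)\cong\widetilde{\HH}^{2N-d-1}(\C^N\setminus Z;A)=0\qquad\text{for }d<j-s.$$
So $\HH_d^{\BM}(Z_r;A)=0$ for $d<2n-(j-s)$, and Lemma \ref{L:Duality} gives the assertion.

For the general case, we may work with functors on nonempty sets of at most $n!$ elements. On this category, evaluation defines a surjection of functors
$$P(S)=\bigoplus_{r=1}^{n!}M([r])[S^r]\longrightarrow M(S).$$
Let $M'$ be its kernel. For $i>j-s$ we have $\Lim^iPF=0$, so $\Lim^iMF$ embeds in $\Lim^{i+1}M'F$. All derived limits vanish above degree $2n$. The proposition follows by descending induction on $i$, for all $M$ simultaneously.
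\end{proof}

\subsection{Homotopy limits}
Let $\Phi$ be a diagram of spaces on $\calC_H$. A point of $\holim\Phi$ assigns a map $\Delta^i\to\Phi(\sigma_i)$ to each chain $\sigma_0\to\dots\to\sigma_i$, compatibly with faces. We call a map \emph{$d$-connected} if its relative homotopy groups vanish in degrees at most $d$.

\begin{cor}\label{C:Lifting}
Let $\Phi\to\Psi$ be a natural transformation of functors from nonempty finite sets to simply connected spaces. If it is objectwise $(j-s)$-connected, then $\holim\Phi F\to\holim\Psi F$ is surjective on path components.
\end{cor}

\begin{proof}
We apply obstruction theory for homotopy limits \cite{Bousfield}. Replace $\Psi$ by the mapping cylinder. By simple connectivity, the groups $M_i(S)=\pi_i(\Psi(S),\Phi(S))$ are abelian and independent of the basepoint, so they are functors of $S$.

Given a point of $\holim\Psi F$, deform it into $\Phi F$ over the successive skeleta of the nerve. Once this is done on the $(i-1)$-skeleton, the $i$-simplices define a cocycle with values in $M_iF$. If it is a coboundary, the deformation can be continued after a change on the $(i-1)$-simplices. Now $M_i=0$ for $i\le j-s$, and $\Lim^iM_iF=0$ for $i>j-s$ by Proposition \ref{P:Vanishing}. The nerve has dimension $2n$, so the process ends.
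\end{proof}

\section{Stable sections and the upper bound}\label{S:Upper}

In this section $\calC=\calC_{\Sigma_n}$ and $F=F_{\Sigma_{n-k},\Sigma_n}$, where $\Sigma_{n-k}$ permutes the last $n-k$ coordinates. We set
$$m=1+\max\big(c(n,k),\lceil n/2\rceil\big).$$
Since $m\ge3$, all $m$-fold joins are simply connected.

\subsection{Stable sections}
For a diagram of spaces $\Phi$ on $\calC$, let
$$E(\Phi)=\pi_0\holim_{\calC}\Sigma^\infty\Phi_+.$$

\begin{lemma}\label{L:Transfer}
For a Young subgroup $H$, both $E(F_{H,\Sigma_n})$ and $E(*)$ are infinite cyclic. The map $E(F_{H,\Sigma_n})\to E(*)$ is multiplication by the index of $H$ in $\Sigma_n$.
\end{lemma}

\begin{proof}
Let $\pi_t^s$ be the $t$-th stable stem. By Lemma \ref{L:Duality}, the Bousfield--Kan spectral sequence starts with
$$\Lim^i\pi_t^s[F_{H,\Sigma_n}]\cong\HH^{\BM}_{2n-i}(X_H;\pi_t^s).$$
This vanishes for $i\ne0$, because $X_H\cong\R^{2n}$. Hence $E(F_{H,\Sigma_n})=\HH^{\BM}_{2n}(X_H;\Z)$. The case $H=\Sigma_n$ gives $E(*)$. The map between them is multiplication by the degree of $X_H\to X$, which is the index of $H$.
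\end{proof}

\begin{prop}\label{P:Stable}
The map $E(F^{*m})\to E(*)=\Z$ is surjective.
\end{prop}

\begin{proof}
It suffices to find, for each $p$, an element of the image that is prime to $p$. Choose $j$ realizing the minimum $c_p(n,k)$. Write $j=n_1+\dots+n_s$ as a sum of $s=D_p(j)$ powers of $p$, and put
$$H=\Sigma_{n_1}\times\dots\times\Sigma_{n_s}\times\Sigma_{n-j},\qquad K=\Sigma_{n-j}.$$
The index of $H$ is $\binom nj\cdot j!/\prod n_l!$. By Legendre's formula, $p$ divides both $j!$ and $\prod n_l!$ exactly $(j-s)/(p-1)$ times. So the index is prime to $p$.

The map $S^{*m}\to *$ is $(m-1)$-connected, and $m-1\ge j-s$. By Corollary \ref{C:Lifting}, with $k_l=n_l$, the homotopy limit of $F_{K,H}^{*m}$ over $\calC_H$ is nonempty. Let $\pi\colon\calC_H\to\calC$ be the projection. Since $j\ge k$, we have $K\subset\Sigma_{n-k}$, and hence a map $F_{K,H}\to F\circ\pi$. We obtain a point of
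$$\holim_{\calC_H}(F^{*m}\circ\pi).$$

Such a point is the same thing as a natural transformation $\widetilde F\to F^{*m}$ on $\calC$, where $\widetilde F(\sigma)$ is the nerve of the comma category $\pi\downarrow\sigma$. That category has one component for each cell of $X_H$ over $\sigma$, and this cell is terminal in its component. So $\widetilde F\to F_{H,\Sigma_n}$ is an objectwise equivalence. By Lemma \ref{L:Transfer}, the index of $H$ lies in the image of $E(F^{*m})$.
\end{proof}

\begin{prop}\label{P:Unstable}
The space $\holim_{\calC}F^{*m}$ is nonempty.
\end{prop}

\begin{proof}
Write $Q=\Omega^\infty\Sigma^\infty$. Let $\Psi(S)$ be the homotopy fiber of $Q(S^{*m}_+)\to Q(*_+)$ over the unit. Homotopy fibers commute with homotopy limits, so Proposition \ref{P:Stable} says that $\holim\Psi F$ is nonempty.

There is a natural map $S^{*m}\to\Psi(S)$. A choice of basepoint identifies it, up to equivalence, with the stabilization map $S^{*m}\to Q(S^{*m})$. By Freudenthal's theorem it is $(2m-3)$-connected, and $2m-3\ge n-1$. Now apply Corollary \ref{C:Lifting} with $s=1$, $j=n$ and $k_1=k$.
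\end{proof}

\subsection{From homotopy limits to algorithms}

\begin{thm}\label{T:Upper}
We have $\tau(n,k)\le\max\big(c(n,k),\lceil n/2\rceil\big)$.
\end{thm}

\begin{proof}
Choose a point of $\holim F^{*m}$, and identify the nerve of $\calC$ with $X$. The join coordinates fit together into continuous functions $t_1,\dots,t_m$ on $X$ with sum one. Put $U_a=\{t_a>0\}$.

Let $x\in U_a$ lie in the interior of the simplex $\sigma_0\to\dots\to\sigma_i$. The $a$-th term of its image in $F(\sigma_i)^{*m}$ is a cell $\ell(x)$ of $X_{\Sigma_{n-k}}$ lying over $\sigma_i$. Let $w(x)\in\C^k$ consist of the first $k$ coordinates of the barycenter of $\ell(x)$. The function $w$ is not continuous, but it has two useful properties.

First, $w(x)$ is a $2\eta$-solution for $x$. Indeed, a simplex of $\C^n$ representing $\ell(x)$ is a face of some simplex over $\sigma_0$, and the closure of the latter contains a point over $x$.

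Second, $x$ has a neighborhood $N_x\subset U_a$ on which $|w-w(x)|<2\eta$. Indeed, a point $x'$ near $x$ lies in one of the finitely many simplices of the nerve that contain $x$. On each of them the $a$-th term is locally constant where $t_a>0$. By compatibility with faces, $\ell(x')$ is a face of $\ell(x)$.

Choose a locally finite partition of unity $\rho_x$ on $U_a$ subordinate to the sets $N_x$. The function $\sum_x\rho_x\,w(x)$ is continuous, and differs from $w$ by less than $2\eta$ everywhere. It is therefore a $4\eta$-solution on $U_a$. Since $\eta$ was arbitrary, Lemma \ref{L:Covers} gives $\tau(n,k)\le m-1$.
\end{proof}

Together with Lemma \ref{L:Maps} and Theorem \ref{T:Lower}, this proves Theorem \ref{T:Bounds}.

\begin{proof}[Proof of Theorem \ref{T:Main}]
Let $q=p^v$ be the largest prime power not exceeding $n$. By hypothesis $k>n-q$. We claim that $q-1\ge\lceil n/2\rceil$. For $n\le6$ this is checked directly. For $n\ge7$ it follows from Bertrand's postulate, which gives a prime strictly between $r$ and $2r-2$ for $r=\lceil n/2\rceil\ge4$.

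In particular $q>n/2$, so the leading digit of $n$ in base $p$ is a $1$ in position $v$. Suppose that $j\ge k$ and $p\nmid\binom nj$. By Lucas' theorem and the inequality $j>n-q$, the digit of $j$ in position $v$ is also $1$. Hence $j-D_p(j)\ge q-1$. So $c(n,k)\ge\lceil n/2\rceil$, and the inequalities of Theorem \ref{T:Bounds} are equalities.
\end{proof}

\section{Cup products and the complexity of one root}\label{S:One}

We need two standard facts about hyperplane arrangements \cite[Sections 3.5 and 5.4]{OT}. Let $R(\calA)$ be the complex algebra of differential forms generated by $d\log(z_i-z_j)$ for $\{i,j\}\in\calA$.
\begin{enumerate}
\item The integral cohomology of $M(\calA)$ is torsion free, and $R(\calA)\to\HH^*(M(\calA);\C)$ is an isomorphism.
\item A form in $R(\calA)$ has zero residue along the hyperplane $z_i=z_j$ if and only if it belongs to $R(\calA\setminus\{\{i,j\}\})$.
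\end{enumerate}
We use (1) to regard integral cohomology classes as forms.

\begin{thm}\label{T:Cup}
Let $q>1$ be a prime power, and let $n=dq$ with $d\ge2$. Then $\tau(n,1)\ge q$.
\end{thm}

\begin{proof}
Suppose that $\tau(n,1)\le q-1$, and let $\phi\colon\Conf(n)\to[n]^{*q}$ be given by Lemma \ref{L:Maps}. The top simplices of $[n]^{*q}$ are indexed by sequences $I=(i_1,\dots,i_q)$. Let $\beta_I$ be the cochain that is $1$ on this simplex and $0$ on the others, and put
$$u_I=\phi^*[\beta_I]\in\HH^{q-1}(\Conf(n);\Z).$$
We only consider sequences with distinct entries. We will show that all these classes vanish, and then contradict Theorem \ref{T:Euler}.

We first claim that $u_I$ has zero residue along $z_i=z_j$ unless both $i$ and $j$ occur in $I$. If neither occurs, then $\beta_I$ is pulled back from $([n]/(i\sim j))^{*q}$. So $u_I$ extends over $M_{ij}$, and its residue is zero. Suppose that exactly one occurs, and let $I'$ be obtained from $I$ by the transposition $(ij)$. Then $\beta_I+\beta_{I'}$ is pulled back from $([n]/(i\sim j))^{*q}$, so the residues of $u_I$ and $u_{I'}$ have sum zero. The transposition interchanges these two forms and fixes the hyperplane pointwise, so their residues are also equal. This proves the claim.

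By repeated use of (2), the class $u_I$ is the pullback of a class $v\in\HH^{q-1}(\Conf(q);\C)$ under $z\mapsto(z_{i_1},\dots,z_{i_q})$. By equivariance, the same $v$ serves for every $I$. Since $n\ge2q$, we can choose disjoint sequences $I$ and $J$. The product $u_Iu_J$ is zero, because $[n]^{*q}$ has dimension $q-1<2q-2$. Place the points indexed by $I$ and by $J$ in two disjoint discs, and keep the other points fixed outside them. On this copy of $\Conf(q)\times\Conf(q)$ the product restricts to $v\times v$. Hence $v=0$. By (1), every $u_I$ vanishes integrally.

Now identify $[n]$ with $[q]\times[d]$, and let $\Sigma_q$ act on the first factor. Placing $d$ copies of a configuration in disjoint discs gives the first of the $\Sigma_q$-maps
$$\Conf(q)\longrightarrow\Conf(n)\stackrel{\phi}{\longrightarrow}[n]^{*q}\longrightarrow[q]^{*q}.$$
Call the composite $\phi'$. Let $\beta$ be the cochain on $[q]^{*q}$ dual to the simplex $(1,\dots,q)$. Its pullback to $[n]^{*q}$ is a sum of cochains $\beta_I$, each with distinct entries. So $\phi'^*[\beta]=0$. Replace $\Conf(q)$ by a free $\Sigma_q$-cell complex, and make $\phi'$ cellular. Then $\phi'^*\beta=\delta\gamma$ for some integral cochain $\gamma$.

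Consider the map $\psi\colon[q]^{*q}\to W_q$, defined as in Proposition \ref{P:Test}. Its zeros are the barycenters of the simplices $(\sigma(1),\dots,\sigma(q))$ for $\sigma\in\Sigma_q$. With a suitable orientation, the local degree at such a zero is $\sgn\sigma$. The obstruction cocycle of the section $\psi\phi'$, which represents $e_q$, is therefore
$$\sum_\sigma\sgn(\sigma)\,\sigma\cdot\phi'^*\beta=\delta\Big(\sum_\sigma\sgn(\sigma)\,\sigma\cdot\gamma\Big).$$
This is the coboundary of an equivariant cochain with values in $\Z^{\sgn}$. So $e_q=0$, contrary to Theorem \ref{T:Euler}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:OneRoot}]
The first assertion is Theorem \ref{T:Cup} with $q=q(n)$. If $q$ is an odd prime power, then $c(2q,1)=q-1$. So Theorem \ref{T:Upper} gives $\tau(2q,1)\le q$, and the second assertion follows from the first.
\end{proof}

\end{document}
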